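# A null signature of Einstein–Cartan theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin deflection of neutrons by polarized matter has been proposed as a way to tell Einstein–Cartan theory from general relativity. We show that general relativity predicts this deflection too, at the same order in $G$, and we find an observable for which it predicts zero. For a stationary target layered in planes or spheres, we derive an exact formula for one component of the reflection matrix. Without torsion, this component vanishes to all orders in the metric, the electromagnetic field, the absorption, and the neutron velocity. With torsion, it is a weighted integral of the spin density normal to the layers. On a resonance it grows as the cube of the target's thickness, until it meets a sharp limit set by neutron losses. The effect remains too small to measure, and other contact spin interactions must still be subtracted.

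## Introduction

General relativity (GR) describes gravity by a metric alone and agrees with every measurement made in the Solar System [1]. Einstein–Cartan theory (EC) keeps the same action but varies the connection independently, which allows it to have torsion [2]. The torsion is fixed point by point by the spin of matter. A direct test must therefore send a spinning probe into a polarized body.

A Dirac field $\psi$ feels only the totally antisymmetric part of the spin connection $\omega_{\rho\mu\nu}$.¹ We arrange its components as $\Omega_k=\frac32\epsilon_{ijk}\omega_{[0ij]}$ and $\Lambda=3\omega_{[123]}$. They enter the Lagrangian through

$$
\mathcal L\supset-\tfrac12\,\psi^\dagger(\boldsymbol\Omega\cdot\boldsymbol\Sigma+\Lambda\gamma_5)\psi ,\tag{1}
$$

so $\boldsymbol\Omega$ is a spin precession frequency. The field equation of the connection gives (Appendix A)

$$
\boldsymbol\Omega=\mathring{\boldsymbol\Omega}+12\pi G\xi\,\mathbf s,\qquad \Lambda=\mathring\Lambda-12\pi G\xi\,s^0 .\tag{2}
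$$

A ring marks the Levi-Civita part. The target's field $\Psi$ supplies the spin density $\mathbf s=\frac12\langle\Psi^\dagger\boldsymbol\Sigma\Psi\rangle$ and $s^0=\frac12\langle\Psi^\dagger\gamma_5\Psi\rangle$. The parameter $\xi$ is $1$ in EC [3] and $0$ in GR.²

Arderucio Costa and Bonder [4] studied slow neutrons incident on a polarized slab of thickness $a$. They found polarization deflections linear in $G$, growing at best as $a$ in reflection and $a^2$ in transmission, and argued that GR gives none. Experiments have progressed from unpolarized helium [5] to a compensated ferrimagnet [6], from which Samiei, Lehnert, and Snow obtained $|\xi|\le6.0\times10^{33}$ [7]. Neither Ref. [4] nor Ref. [7] includes the spin coupling to the target's metric. However, spin drags inertial frames even without torsion [8–10]. As we show below, this affects the observables of both papers at the same order as torsion does.

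In this Letter, we construct a null observable, which improves on that work in three ways. First, it vanishes exactly for every layered metric and electromagnetic field, so it needs no magnetic compensation of the target. Second, it lets us decide which plane targets can reveal torsion in reflection, and the in-plane polarization of Ref. [4] is not among them. Third, the signal grows as $a^3$ without loss of flux and can be made to saturate its upper bound.

Several ingredients are known. Magnetic Born scattering sees only the magnetization transverse to the momentum transfer [11], and mirror reflection was used long ago to fix the contact term of the neutron's magnetic interaction [12]. Reciprocity constrains nonrelativistic scattering by coplanar magnetic fields [13]. Spin rotation measures a dwell time [14], which neutron resonators can lengthen [15], and losses limit such gains in optical sensing [16]. To our knowledge, the exact curved-space identity (7) and the resulting criterion for a torsion signature are new.

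¹ *We set $c=\hbar=1$, use the signature $(-,+,+,+)$ with $\{\gamma^\mu,\gamma^\nu\}=-2\eta^{\mu\nu}$, and work in the Dirac representation, with $\beta=\gamma^0$, $\boldsymbol\alpha=\gamma^0\boldsymbol\gamma$, and $\boldsymbol\Sigma=\gamma_5\boldsymbol\alpha$. As in Refs. [4, 7], the neutron is a Dirac test particle and the target is described by macroscopic averages.*

² *Our coupling agrees with Refs. [3, 7] and is eight times the one in the Dirac equation of Ref. [4]. The compositeness of the neutron would only rescale $\xi$.*

## Schrödinger-like equation

We first work to linear order in $G$. A polarized body at rest is not a static source of gravity. If $\mathbf j$ is its density of internal angular momentum, spin plus orbital, then it carries the momentum density $\frac12\nabla\times\mathbf j$. This sources the metric components $h_i\equiv g_{0i}$, and Appendix A gives

$$
\boldsymbol\Omega=4\pi G\,(\mathbf j_\perp+3\xi\,\mathbf s),\tag{3}
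$$

where $\mathbf j_\perp$ is the divergence-free part of $\mathbf j$. The standard nonrelativistic reduction [17] then yields

$$
H=\frac{\mathbf p^2}{2m}+V-\mathbf h\cdot\mathbf p+\frac12\boldsymbol\sigma\cdot(\boldsymbol\Omega-2\mu_n\mathbf B)+\frac{\{\Lambda,\boldsymbol\sigma\cdot\mathbf p\}}{4m}+\frac{\boldsymbol\sigma\cdot(\nabla U\times\mathbf p)}{2m}.\tag{4}
$$

Here $V$ contains the Newtonian and optical potentials, $\mathbf B$ is the magnetic field, and $\mu_n$ is the neutron's magnetic moment. The function $U$ collects the spin–orbit couplings, and its form will not matter.

For a slab with normal $x$, we have $\mathbf j_\perp=(0,j_y,j_z)$. Take the configuration of Ref. [4], with normal incidence, a target polarized along $y$, and $s^0=0$. The two theories then differ only in the coefficient of $\sigma_y$. Hence the reflected and the transmitted angles both obey

$$
\frac{\phi^{\rm GR}}{\phi^{\rm EC}}=\frac{j_y}{j_y+3s_y}.\tag{5}
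$$

This ratio is $1/4$ for pure spin. In a magnetically compensated target the orbital density is $-2\mathbf s$, so $\mathbf j=-\mathbf s$ and the ratio is $-1/2$. A nonzero deflection is therefore not evidence for torsion.

Transmission through a finite disk polarized along the beam, as in Ref. [7], has the same problem. Since $\mathbf j-\mathbf j_\perp$ is the gradient of a function that vanishes at infinity, $\int\mathring\Omega_x\,dx=4\pi G\int j_x\,dx$ along the whole beam line. Frame dragging then imitates $\xi=j_x/3s_x$. This does not affect the present bound, but it shows that the observable is not null.

What sets torsion apart is that $\mathring{\boldsymbol\Omega}$ and $\mathbf B$ have no divergence, while $\mathbf s$ may have one. Consider the Born amplitude $f$ of Eq. (4) for scattering from $\mathbf k$ to $\mathbf k'=\mathbf k+\mathbf q$. The last two terms of $H$ contribute along $\mathbf k+\mathbf k'$ and $\mathbf q\times\mathbf k$, both orthogonal to $\mathbf q$. For a finite target of any shape, we find

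$$
\operatorname{tr}(\boldsymbol\sigma\cdot\mathbf q\,f)=-6Gm\xi\int\mathbf q\cdot\mathbf s\;e^{-i\mathbf q\cdot\mathbf x}\,d^3x .\tag{6}
$$

Equation (6) holds only to first order in the potentials. That is insufficient, because higher orders in $\mathbf B$ can easily exceed the torsion term. We now remove this limitation for layered targets.

## Observable implications

We return to the full Dirac equation, including the magnetic moment and complex optical potentials. We call a target *plane layered* if the metric and all other background fields are independent of $t$, $y$, and $z$, and the surfaces of constant $x$ are timelike. The layers may absorb neutrons, slide past each other, and be magnetized in arbitrary directions. The metric need not be weak or satisfy any field equation. We require only that the electromagnetic field vanish on the plane $x=x_0$ where the beam is prepared and analyzed.

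Let the beam have local energy $\varepsilon$ and normal momentum $k>0$ on that plane, at any angle of incidence. Reflection acts on its spin through a matrix $r=r_0+\mathbf r\cdot\boldsymbol\sigma$. In Appendix B we prove that

$$
r_x=-3\pi i\,G\xi\,\frac{\varepsilon+m}{k}\int s_x(x)\,\chi_\uparrow^{\mathsf T}\Sigma_z\Sigma_x\chi_\downarrow\,dx ,\tag{7}
$$

where $x$ is proper distance, and $\chi_\uparrow$ and $\chi_\downarrow$ are the exact scattering states for incident spin along $\pm z$. No expansion is involved. In particular, **$r_x=0$ exactly in GR, and in every torsion-free theory in which the neutron couples minimally to a metric.**

The reason is a symmetry. Layered metrics and Maxwell fields are automatically invariant under time reversal combined with a half-turn about the normal, even when their source is not. A normal spin density breaks this symmetry, and torsion passes the breaking on to the neutron.

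The amplitude $r_x$ can be measured without modelling the target. Let $P_{ij}=\frac12\operatorname{tr}(\sigma_ir\sigma_jr^\dagger)$. This is half the difference between the reflected values of $\langle\sigma_i\rangle$, per incident neutron, for beams polarized along $+j$ and $-j$. With the mean reflectivity $\mathcal R=\frac12\operatorname{tr}r^\dagger r$, the Pauli algebra gives

$$
\mathcal A\equiv\tfrac12(P_{zy}-P_{yz})=-2\operatorname{Im}(\bar r_0r_x),\qquad 4|r_x|^2=\mathcal R+P_{xx}-P_{yy}-P_{zz}.\tag{8}
$$

If reflection rotates the spin by $\phi_r$ about the normal, then $\mathcal A=\mathcal R\sin\phi_r$.

The result does not rely on an infinite target. Equation (7) also holds in each partial wave for any stationary, spherically symmetric, asymptotically flat target with a regular centre, such as a radially polarized shell. Without torsion, such a body sends neutrons back to their source with exactly their original polarization. In EC it does not, as Eq. (6) already shows.

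There is also a converse, proved in Appendix C. Consider Eq. (4) at normal incidence, with bounded potentials confined to the slab and a piecewise analytic $s_x$.

- If $s_x\equiv0$, then GR with a suitable in-plane magnetic field inside the slab reproduces the EC reflection matrix at every energy.
- If $s_x\not\equiv0$, then EC gives $r_x\neq0$ except at isolated energies, and no layered metric, magnetic field, or optical potential can reproduce it.

In this setting, a normal spin density is thus necessary and sufficient for a signature that does not depend on knowing the internal magnetic field.

We turn to the size of the signal. Take a uniform slab with optical potential $V_0$, polarized along its normal and backed by a perfect mirror. Define $\Omega_0=12\pi G\xi s_x$, and let $1/\tau$ be the rate at which neutrons are lost inside. We tune the kinetic energy to the first resonance, $E=V_0+\pi^2/2ma^2$. To first order in $\Omega_0$ and for $ka\gg1$, Appendix D gives

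$$
r_0=\frac{w-1}{w+1},\qquad r_x=\frac{2i\Omega_0t_s}{(1+w)^2},\qquad t_s\equiv\frac{mka^3}{2\pi^2},\qquad w\equiv\frac{t_s}{\tau}.\tag{9}
$$

Without losses, every neutron is reflected, and

$$
\phi_r=4\Omega_0t_s=\frac{24}{\pi}\,G\xi\,s_x\,mk\,a^3 .\tag{10}
$$

The best case of Ref. [4] is transmission at $E=V_0$. For the same $\Omega_0$, it gives $\phi_t=m\Omega_0a^2/3$, but only a fraction $4/(ka)^2$ of the beam gets through. A fair comparison uses the spin-flip amplitude per incident neutron. This is $\Omega_0a/3v$ at threshold, where $v=k/m$, and it is larger by a factor $3(ka/\pi)^2$ on resonance. For $v=5\ \mathrm{m/s}$ and $a=0.1\ \mathrm{mm}$, the factor is $2\times10^7$.

Losses end this growth. For any plane-layered target, let $\Omega_0$ be the maximum of $|12\pi G\xi s_x|$, and let $1/\tau$ be the smallest loss rate in the polarized region. Equation (7) and the flux balance imply

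$$
|r_x|\le\tfrac12\Omega_0\tau\,(1-\mathcal R),\qquad|\mathcal A|\le\frac{2}{3\sqrt3}\,\Omega_0\tau .\tag{11}
$$

The amplitudes (9) saturate the first bound for every $w$, and the second at $w=2-\sqrt3$. No multilayer can outperform a single slab of the right thickness.

For numerical estimates we take $v=5\ \mathrm{m/s}$ and $2.5\times10^{26}$ polarized particles per cubic metre, as in Ref. [4]. Then $\Omega_0\approx3.7\times10^{-34}\ \mathrm s^{-1}$. If beta decay is the only loss, the optimum is $\mathcal A\approx1\times10^{-31}$ at $a\approx0.15\ \mathrm{mm}$. For an absorption time of $1\ \mathrm{ms}$, it is $\mathcal A\approx1\times10^{-37}$ at $a\approx1.6\ \mu\mathrm m$. In both cases the energy spread of the beam must be smaller than $1/t_s$.

## Final remarks

We have shown that frame dragging produces the spin deflection previously attributed to torsion alone. The normal component of the reflection matrix is free of this background and of the target's electromagnetic fields, to all orders. We have also determined which plane targets produce it and how large it can be.

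This does not make EC testable at present, for two reasons. First, the signal is tiny, and the symmetry must hold to a matching accuracy. The apparatus must not rotate about the normal, and the external normal field must be below about $2\times10^{-42}\ \mathrm T$.

Second, torsion acts as a contact interaction, so no neutron observable can separate it from another interaction with the same operator and the same source. Polarized nuclei would contribute to $r_x$, and so does $Z$ exchange with the polarized electrons. At tree level the latter replaces $3\pi G$ by a coupling of magnitude $\sqrt2\,G_F|g_A^eg_A^n|$, with $|g_A^eg_A^n|\approx1.27/4$. This corresponds to $|\xi|\approx8\times10^{31}$, less than two orders of magnitude below the bound of Ref. [7]. Equation (7) isolates the total contact coupling, from which this weak contribution must be subtracted. In the model of Ref. [4], where the short-range forces do not depend on spin, the contact coupling is torsion alone.

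## Appendix A: Coupling to the connection

Let $e_\mu$ be an orthonormal frame and $\omega_{\rho\mu\nu}=g(e_\mu,\nabla_{e_\rho}e_\nu)$. With our conventions, $\nabla_\rho\psi=(e_\rho-\frac14\omega_{\rho\mu\nu}\gamma^{\mu\nu})\psi$, where multiple indices on $\gamma$ denote antisymmetrized products. The Hermitian Dirac Lagrangian contains the connection through

$$
-\tfrac i8\,\omega_{\rho\mu\nu}\,\bar\psi\{\gamma^\rho,\gamma^{\mu\nu}\}\psi=-\tfrac i4\,\omega_{[\rho\mu\nu]}\,\bar\psi\gamma^{\rho\mu\nu}\psi .
$$

Using $\gamma^{ij}=-i\epsilon_{ijk}\Sigma_k$ and $\gamma^0\gamma^1\gamma^2\gamma^3=-i\gamma_5$, we obtain Eq. (1).

Write $\omega=\mathring\omega+K$. Only the totally antisymmetric part of $K$ has a source, and the rest vanishes [2]. The curvature scalar is then $\mathring R-K_{\rho\mu\nu}K^{\rho\mu\nu}$. In terms of the contributions $\boldsymbol\Omega_K$ and $\Lambda_K$ of $K$, the torsion part of the Lagrangian is

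$$
\frac{\boldsymbol\Omega_K^2-\Lambda_K^2}{24\pi G}-\boldsymbol\Omega_K\cdot\mathbf s-\Lambda_Ks^0 .
$$

Its variation gives Eq. (2).

The Levi-Civita part follows from Cartan's first structure equation, which implies

$$
\eta_{\mu\nu}\,e^\mu\wedge de^\nu=\mathring\omega_{\rho\mu\nu}\,e^\rho\wedge e^\mu\wedge e^\nu .\tag{A1}
$$

For a weak stationary field with Newtonian potential $\Phi$, take $e^0=(1+\Phi)dt$ and $e^i=(1-\Phi)(dx^i+h_i\,dt)$. To linear order, the left side of Eq. (A1) is $\partial_jh_i\,dt\wedge dx^i\wedge dx^j$. Thus $\mathring\Lambda=0$ and $\mathring{\boldsymbol\Omega}=-\frac12\nabla\times\mathbf h$.

In the gauge $\nabla\cdot\mathbf h=0$, the linearized Einstein equation reads $\nabla^2\mathbf h=8\pi G\,\nabla\times\mathbf j$. It holds in both theories, whose metric equations differ at order $G^2$ [2]. Therefore $\nabla\cdot\mathring{\boldsymbol\Omega}=0$ and $\nabla\times\mathring{\boldsymbol\Omega}=4\pi G\,\nabla\times\mathbf j$, which gives Eq. (3).

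## Appendix B: Reflection problem

**Plane layers.** Let $X^A=(t,y,z)$. Completing the square, the metric is

$$
ds^2=n^2dx^2+g_{AB}(dX^A+n^Adx)(dX^B+n^Bdx),
$$

with coefficients that depend only on $x$. Shifting $X^A$ by $\int n^Adx$ and using proper distance brings it to $dx^2+g_{AB}(x)\,dX^AdX^B$. We choose $e_1=\partial_x$, and take $e_0,e_2,e_3$ tangent to the layers and independent of $X^A$.

Substituting $\psi=(-g)^{-1/4}e^{ip_AX^A}\chi(x)$ in the Dirac equation gives

$$
\alpha_x\chi'=-iM\chi ,\tag{B1}
$$

$$
M=-\varepsilon+p_y\alpha_y+p_z\alpha_z+m\beta+\tfrac12(\boldsymbol\Omega\cdot\boldsymbol\Sigma+\Lambda\gamma_5)-\mu_n\beta\,(\boldsymbol\Sigma\cdot\mathbf B-i\boldsymbol\alpha\cdot\boldsymbol{\mathcal E}).
$$

Here $\boldsymbol{\mathcal E}$ is the electric field, and $\varepsilon,p_y,p_z$ are the $x$-dependent frame components of the momentum. The optical potentials shift these three quantities and $m$ by complex functions of $x$, which does not affect the argument.

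Two geometric identities restrict $M$:

1. The equation $dF=0$ implies $\partial_xF_{AB}=0$. Since $F$ vanishes at $x_0$, we have $B_x=\mathcal E_y=\mathcal E_z=0$ everywhere.
2. Every $de^\mu$ contains the factor $dx=e^1$, so Eq. (A1) has no component along $e^0\wedge e^2\wedge e^3$. Hence $\mathring\Omega_x=0$, and $\Omega_x=12\pi G\xi s_x$ exactly.

Define $\tilde Y=\Sigma_zY^{\mathsf T}\Sigma_z$ for a Dirac matrix $Y$, and likewise with $\sigma_z$ for a $2\times2$ matrix. Let $\rho_i$ be Pauli matrices acting on the upper and lower blocks, so that $\beta=\rho_3$, $\gamma_5=\rho_1$, $\boldsymbol\alpha=\rho_1\boldsymbol\sigma$, and $i\beta\boldsymbol\alpha=-\rho_2\boldsymbol\sigma$. The tilde reverses $\rho_2$ and $\sigma_x$ and fixes the other four Pauli matrices. Of the sixteen Dirac matrices, it therefore reverses only

$$
\alpha_x,\quad i\beta\gamma_5,\quad\beta\Sigma_x,\quad i\beta\alpha_y,\quad i\beta\alpha_z,\quad\Sigma_x .
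$$

The first two do not occur in $M$, and the next three multiply $B_x$, $\mathcal E_y$, and $\mathcal E_z$. Thus $M-\tilde M=\Omega_x\Sigma_x$.

Now set $W=\chi_\uparrow^{\mathsf T}\Sigma_z\alpha_x\chi_\downarrow$. The matrix $\Sigma_z\alpha_x$ is antisymmetric, so Eq. (B1) gives

$$
W'=-i\chi_\uparrow^{\mathsf T}\Sigma_z(M-\tilde M)\chi_\downarrow=-i\,\Omega_x\,\chi_\uparrow^{\mathsf T}\Sigma_z\Sigma_x\chi_\downarrow .\tag{B2}
$$

To evaluate $W$ at the ends, we decompose $\chi$ into local plane waves. With $\mathbf p_\pm=(\pm k,p_y,p_z)$, these are the columns of

$$
u_\pm=\begin{pmatrix}\mathbf 1\\ \boldsymbol\sigma\cdot\mathbf p_\pm/(\varepsilon+m)\end{pmatrix}.
$$

Since $\sigma_x$ anticommutes with the tangential part of $\boldsymbol\sigma\cdot\mathbf p_\pm$, we have, for $b,c=\pm1$,

$$
u_b^{\mathsf T}\Sigma_z\alpha_xu_c=\frac{(c-b)k}{\varepsilon+m}\,\sigma_z,\qquad u_b^\dagger\alpha_xu_c=\frac{(b+c)k}{\varepsilon+m}\,\mathbf 1 .\tag{B3}
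$$

Behind the target, both solutions are purely outgoing or decay, so $W=0$ there. At $x_0$, the reflection matrix is defined by $\chi=(u_++u_-r)\zeta$, with $\zeta_\uparrow=(1,0)^{\mathsf T}$ and $\zeta_\downarrow=(0,1)^{\mathsf T}$. Using $\tilde r-r=-2r_x\sigma_x$, we get

$$
W(x_0)=\frac{2k}{\varepsilon+m}\,\zeta_\uparrow^{\mathsf T}\sigma_z(\tilde r-r)\zeta_\downarrow=-\frac{4k\,r_x}{\varepsilon+m}.
$$

Integrating Eq. (B2) proves Eq. (7).

**Spherical layers.** A shift of $t$ brings a stationary, spherically symmetric metric to the form $-N^2dt^2+dx^2+\varrho^2(d\theta^2+\sin^2\theta\,d\varphi^2)$. We let $x$ increase inwards. In the diagonal frame, Eq. (A1) vanishes. Spherical symmetry excludes tangential vector fields, and $dF=0$ with regularity at the centre excludes a radial magnetic field.

For $\psi=N^{-1/2}\varrho^{-1}e^{-iEt}\chi$, we recover Eq. (B1) with $p_y\alpha_y+p_z\alpha_z$ replaced by $\gamma_5\mathcal D/\varrho$. Here $\mathcal D$ is the Dirac operator of the unit sphere. It anticommutes with $\Sigma_x$ and has eigenvalues $\pm(J+\frac12)$, each with multiplicity $2J+1$, for $J=\frac12,\frac32,\dots$ [18]. On the two spinor harmonics with given $J$ and azimuthal number, it can therefore be represented by $(J+\frac12)\Sigma_y$.

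Each partial wave thus obeys Eq. (B1) with $p_y=(J+\frac12)/\varrho$ and $p_z=0$. Regular solutions $\chi$ vanish at the centre, and so does $W$. Equation (7) then holds for each partial-wave matrix $r^J$.

For backscattering, the incoming and outgoing waves are evaluated at the same point of a distant sphere. The sum of the products of harmonics over the azimuthal number is invariant under rotations about that point. It is therefore diagonal in $\sigma_x$, with entries $(2J+1)/4\pi$. The backscattering amplitude is consequently proportional to

$$
\sum_J(2J+1)\,(r_0^J+r_x^J\sigma_x),
$$

which is a multiple of the identity when $\xi=0$.

## Appendix C: Targets that give a signature

At normal incidence, the terms with $\mathbf h$ and $U$ in Eq. (4) drop out. Up to a shift of $V$, the term with $\Lambda$ replaces $p$ by $p+\Lambda\sigma_x/2$. It is removed by the rotation $\exp(-\frac i2\sigma_x\int_0^x\Lambda\,dx')$. This rotation leaves $r$ and $\Omega_x$ unchanged and keeps in-plane fields in the plane. We are left with

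$$
\psi''=(Q-k^2)\psi,\qquad Q-\tilde Q=2m\,\Omega_x\sigma_x,
$$

where the matrix $Q$ is bounded and supported in $[0,a]$.

If $s_x\equiv0$, the spin-dependent part of $Q$ is an in-plane vector that depends only on $x$. Such a vector has no divergence, so it can be supplied in GR by a magnetic field confined to the slab. This proves the first statement.

For the second, repeat the argument of Appendix B with $W=\psi_\uparrow^{\mathsf T}\sigma_z\psi_\downarrow'-\psi_\uparrow'^{\mathsf T}\sigma_z\psi_\downarrow$. Now $W(0)=-4ikr_x$ and $W'=2m\Omega_x\det(\psi_\uparrow,\psi_\downarrow)$, so

$$
r_x=-\frac{im}{2k}\int_0^a\Omega_x\det(\psi_\uparrow,\psi_\downarrow)\,dx .\tag{C1}
$$

The scattering states are $(\psi_\uparrow,\psi_\downarrow)=e^{ikx}Z(x)\,C^{-1}$, where

$$
Z(x)=\mathbf 1+\int_x^a\frac{e^{2ik(x'-x)}-1}{2ik}\,Q(x')Z(x')\,dx',\qquad C=\mathbf 1-\frac1{2ik}\int_0^aQZ\,dx .
$$

The solution of this Volterra equation is entire in $k$, so $r_x$ is meromorphic. For $k=i\kappa$ with $\kappa>0$, the kernel multiplying $QZ$ is bounded by $1/2\kappa$. Hence $Z$ and $C$ equal $\mathbf 1+O(1/\kappa)$, and the determinant in Eq. (C1) is $e^{-2\kappa x}[1+O(1/\kappa)]$, uniformly in $x$.

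Let $b$ be the left end of the support of $s_x$. By piecewise analyticity, $s_x$ has a fixed sign on some interval $(b,b+2\delta)$. For large $\kappa$, this interval contributes to the real part of the integral an amount of magnitude at least $c_1e^{-2\kappa(b+\delta)}$, with $c_1>0$. The remainder is at most $c_2e^{-2\kappa(b+2\delta)}$. Thus $r_x$ is not identically zero, and its zeros are isolated.

## Appendix D: Size of the signal

**Upper bound.** Equation (B1) implies

$$
(\chi^\dagger\alpha_x\chi)'=-\chi^\dagger\,i(M-M^\dagger)\,\chi .
$$

The loss matrix $i(M-M^\dagger)$ is nonnegative everywhere and is at least $1/\tau$ where $s_x\neq0$. The flux behind the target is nonnegative. Integrating, and using Eq. (B3) at $x_0$, we obtain

$$
\int_{s_x\ne0}\left(|\chi_\uparrow|^2+|\chi_\downarrow|^2\right)dx\le\frac{4k\tau}{\varepsilon+m}\,(1-\mathcal R).
$$

Since $\Sigma_z\Sigma_x$ is unitary, $|\chi_\uparrow^{\mathsf T}\Sigma_z\Sigma_x\chi_\downarrow|\le\frac12(|\chi_\uparrow|^2+|\chi_\downarrow|^2)$. Equation (7) now gives the first bound in Eq. (11). Because $|r_0|^2\le\mathcal R$, it follows that $|\mathcal A|\le\Omega_0\tau\sqrt{\mathcal R}\,(1-\mathcal R)$. The maximum, at $\mathcal R=1/3$, is the second bound.

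**Resonance.** In the uniform slab, the eigenstates of $\sigma_x$ decouple. Their wavenumbers satisfy

$$
k_\pm^2=2m(E-V_0)+m\,(i/\tau\mp\Omega_0).
$$

Matching $e^{ikx}+r_\pm e^{-ikx}$ to a multiple of $\sin k_\pm(a-x)$ at $x=0$ gives

$$
r_\pm=1-\frac{2}{1-i(k/k_\pm)\tan k_\pm a}.
$$

At $E=V_0+\pi^2/2ma^2$, we have $k_\pm^2a^2=\pi^2+\delta_\pm$, with $\delta_\pm=ma^2(i/\tau\mp\Omega_0)$. Therefore

$$
\frac k{k_\pm}\tan k_\pm a=t_s\,(i/\tau\mp\Omega_0)\,[1+O(\delta_\pm)].
$$

For $\Omega_0\to0$, the relative error is of order $w/ka$. Thus $r_\pm=1-2/(1+w\pm i\Omega_0t_s)$, and expanding $r_\pm=r_0\pm r_x$ in $\Omega_0$ gives Eq. (9). Finally, $1-\mathcal R=4w/(1+w)^2$, so the first bound in Eq. (11) is attained. The second is attained when $\mathcal R=1/3$, which holds at $w=2-\sqrt3$.

**Threshold.** For a lossless slab without a mirror, the transmission amplitudes obey

$$
e^{-ika}\,\mathcal T_\pm^{-1}=\cos k_\pm a-\frac i2\left(\frac k{k_\pm}+\frac{k_\pm}k\right)\sin k_\pm a .
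$$

At $E=V_0$ we have $k_\pm^2=\mp m\Omega_0$. For $ka\gg1$, this gives $|\mathcal T_\pm|\approx(2/ka)(1\mp m\Omega_0a^2/6)$, with a negligible relative phase. A beam polarized perpendicular to the target is deflected by $m\Omega_0a^2/3$, and its spin-flip amplitude is $\Omega_0a/3v$. On resonance the corresponding amplitude is $2\Omega_0t_s=(\Omega_0a/v)(ka/\pi)^2$, which gives the ratio quoted in the text.

## References

[1] C. M. Will, *Theory and Experiment in Gravitational Physics*, 2nd ed. (Cambridge University Press, 2018).

[2] F. W. Hehl, P. von der Heyde, G. D. Kerlick, and J. M. Nester, Rev. Mod. Phys. **48**, 393 (1976).

[3] F. W. Hehl and B. K. Datta, J. Math. Phys. **12**, 1334 (1971).

[4] B. Arderucio Costa and Y. Bonder, *Signature of Einstein-Cartan theory*, arXiv:2309.11536.

[5] R. Lehnert, W. M. Snow, and H. Yan, Phys. Lett. B **730**, 353 (2014).

[6] T. Mulkey *et al.*, arXiv:2508.14243.

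[7] S. Samiei, R. Lehnert, and W. M. Snow, *Torsion and nonmetricity constraints from neutron spin rotation in polarized matter*, arXiv:2608.28832.

[8] W. Arkuszewski, W. Kopczyński, and V. N. Ponomariev, Ann. Inst. Henri Poincaré A **21**, 89 (1974).

[9] A. Randono, *Do spinors frame-drag?*, arXiv:0906.1385.

[10] E. Battista, S. Capozziello, and F. Giovinetti, arXiv:2609.30545.

[11] O. Halpern and M. H. Johnson, Phys. Rev. **55**, 898 (1939).

[12] H. Ekstein, Phys. Rev. **76**, 1328 (1949); D. J. Hughes and M. T. Burgy, Phys. Rev. **81**, 498 (1951).

[13] L. Deák and T. Fülöp, arXiv:1108.5743; D. A. Tatarskiy *et al.*, arXiv:1101.2735 and arXiv:1412.3222.

[14] M. Büttiker, Phys. Rev. B **27**, 6178 (1983).

[15] K.-A. Steinhauser, A. Steyerl, H. Scheckenhofer, and S. S. Malik, Phys. Rev. Lett. **44**, 1306 (1980).

[16] J. Wiersig and S. Rotter, arXiv:2603.10614; A. Nadarloo and M. Gholami Ahangaran, arXiv:2612.01536.

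[17] L. L. Foldy and S. A. Wouthuysen, Phys. Rev. **78**, 29 (1950); F. W. Hehl and W.-T. Ni, Phys. Rev. D **42**, 2045 (1990).

[18] R. Camporesi and A. Higuchi, J. Geom. Phys. **20**, 1 (1996).
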